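\documentclass[11pt, letterpaper]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem~\ref{main}}
\newtheorem*{thmint}{Theorem~\ref{intersect}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title{Supercharacters of unipotent groups from a weighted Cayley map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Andrews' theorem on the supercharacters of unipotent groups defined by anti-involutions. A weighted form of the Cayley map turns quotients in the group into differences in its Lie algebra, up to a group action. As a result, the regular representation splits into modules that afford the supercharacters, with exactly Andrews' normalization. The argument applies equally to the involutive algebra groups of Andr\'e, Freitas and Neto.
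\end{abstract}

\maketitle

\section{Introduction}

The irreducible characters of the unitriangular group $UT_n(\F_q)$ have resisted classification, and Andr\'e's basic characters \cite{Andre} serve as a tractable substitute. In \cite{Yan}, Yan obtains these characters by splitting the regular representation along orbits of additive characters. Diaconis--Isaacs extend this construction to all algebra groups in \cite{DI}, where they introduce supercharacter theories. Andr\'e--Neto treat the unipotent orthogonal and symplectic groups in \cite{AN1,AN2}.

\bigbreak

In \cite{Andrews}, Andrews gives a uniform construction for subgroups $U$ of pattern groups that are defined by anti-involutions. His supercharacters are normalized sums over orbits of functionals $\lambda$ on the Lie algebra $\fu$ of $U$, and the difficulty is to show that they are characters. To do so he extends $\lambda$ to the ambient algebra, attaches three subalgebras to the extension, and finds a linear character of a corresponding subgroup. He then identifies the orbits of two different actions with affine spaces in order to compute the induced character.

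\bigbreak

Other approaches have appeared since. Andr\'e--Freitas--Neto \cite{AFN} allow an arbitrary algebra group with involution, using the Diaconis--Isaacs theory and the Glauberman correspondence. In \cite{Little}, Andrews recovers the even-dimensional classical cases by the method of little groups. For the Sylow subgroups of types $B$, $C$ and $D$, Guo--Jedlitschky--Dipper \cite{GJD} use a bijective $1$-cocycle to split the regular representation into monomial modules, and they decompose the Andr\'e--Neto supercharacters accordingly.

\bigbreak

In this paper we derive Andrews' theorem from the one-line identity \eqref{key}. The identity concerns the map
\[
        c(1+x) = (1+xd)^{-1}x, \qquad \text{where } d+d^\dagger = 1,
\]
and shows that $c(uv^{-1})$ and $c(u)-c(v)$ lie in the same orbit. Consequently the Fourier projections of the abelian group $\fu$ that correspond to orbits commute with right translation in $U$, and taking a trace gives the supercharacters. We attach no subalgebra or subgroup to $\lambda$, we never determine the shape of an orbit, and we induce no characters. Nothing beyond elementary character theory is assumed.

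\bigbreak

Several ingredients are borrowed. The plan of splitting the regular representation goes back to \cite{Yan,DI}. The square root argument of Lemma~\ref{sqrt} and the use of the factorization in Lemma~\ref{factor} come from \cite{Andrews}; both lemmas are proved below. The equation $d+d^\dagger=1$ is a symmetric form of the splitting of matrix indices at $n/2$ in \cite[Lemma 6.3]{Andrews}. For $d=\frac12$ the map $c$ is a multiple of the usual Cayley map. For idempotent $d$ it is, up to an affine change, the Potapov--Ginzburg transform of operator theory (see \cite{AD}). Identities like \eqref{key} are classical for both transforms, and our contribution is their application to supercharacters.

\bigbreak

Section~\ref{result} states the main theorem, and Section~\ref{examples} specializes it to the settings of \cite{Andrews} and \cite{AFN}. Section~\ref{background} records two elementary facts, and Section~\ref{proof} contains the proof.

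\section{Main result}\label{result}

Throughout, $q$ is a power of an odd prime, and algebras are associative and finite dimensional over $\F_q$.

\subsection{Supercharacter theories}\label{sct}

Following \cite{DI}, a \emph{supercharacter theory} of a finite group consists of a partition $\mathcal{K}$ of the group into unions of conjugacy classes (the \emph{superclasses}) and a set $\mathcal{X}$ of characters (the \emph{supercharacters}) such that
\begin{enumerate}
\item $\mathcal{K}$ and $\mathcal{X}$ have the same size,
\item every supercharacter is constant on every superclass, and
\item every irreducible character occurs in one and only one supercharacter.
\end{enumerate}

\subsection{Algebra groups and anti-involutions}

Let $A$ be a unital algebra with an \emph{anti-involution} $\dagger$, that is, an $\F_q$-linear map with $(ab)^\dagger=b^\dagger a^\dagger$ and $a^{\dagger\dagger}=a$. Let $\fg=\fg^\dagger$ be a nilpotent subalgebra of $A$. The \emph{algebra group} $G=1+\fg$ has odd order. Set
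\[
        U=\{u\in G \mid uu^\dagger=1\} \quad\text{and}\quad \fu=\{x\in\fg \mid x+x^\dagger=0\}.
\]
The group $G$ acts linearly on $\fu$ and on its dual $\fu^*$ by
\[
        g\cdot x=gxg^\dagger \quad\text{and}\quad (g\cdot\lambda)(x)=\lambda(g^{-1}\cdot x),
\]
so that $U$ acts on $\fu$ by conjugation. A dot always denotes these actions, and juxtaposition denotes multiplication in $A$.

\subsection{Springer morphisms}

As in \cite{Andrews}, a \emph{Springer morphism} is a bijection $f:G\to\fg$ that maps $U$ onto $\fu$ and has the form $f(1+x)=x+a_2x^2+a_3x^3+\cdots$ with $a_i\in\F_q$. An example is $1+x\mapsto 2x(x+2)^{-1}$. Every Springer morphism commutes with conjugation, and factoring out $x$ shows that
\begin{equation}\label{springer}
        f(g)\in G(g-1) \quad\text{for all } g\in G.
\end{equation}

\subsection{Main theorem}

Fix an element $d\in A$ and a two-sided ideal $\fh$ of $\fg$ such that
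\begin{equation}\label{weight}
        d+d^\dagger=1 \quad\text{and}\quad d\fg+\fg d\subseteq\fh,
\end{equation}
and let $H=1+\fh$, a normal subgroup of $G$. Choose a Springer morphism $f$ and a nontrivial homomorphism $\theta:\F_q^+\to\C^\times$. For $u\in U$ and $\lambda\in\fu^*$, set
\begin{equation}\label{defs}
        K_u=\{v\in U \mid f(v)\in G\cdot f(u)\}
        \quad\text{and}\quad
        \chi_\lambda=\frac{|H\cdot\lambda|}{|G\cdot\lambda|}\sum_{\mu\in G\cdot\lambda}\theta\circ\mu\circ f.
\end{equation}
Because $H$ is normal, $\chi_\lambda$ depends only on the orbit $G\cdot\lambda$. Write $\mathcal{K}=\{K_u\mid u\in U\}$ and $\mathcal{X}=\{\chi_\lambda\mid\lambda\in\fu^*\}$.

\begin{thmmain}
The pair $(\mathcal{K},\mathcal{X})$ is a supercharacter theory of $U$. It does not depend on $\theta$ or $f$, and it is unchanged if scalars are restricted to a subfield of $\F_q$.
\end{thmmain}

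We also recover the companion result \cite[Theorem 6.10]{Andrews}, which compares $\mathcal{K}$ with the Diaconis--Isaacs superclasses $1+GxG$ of $G$.

\begin{thmint}
For every $u\in U$, we have $K_u=U\cap(1+G(u-1)G)$.
\end{thmint}

\section{Supercharacter theories of two families of groups}\label{examples}

The two known constructions correspond to two choices of $d$.

\subsection{Subgroups of pattern groups}\label{pattern}

The setting of \cite{Andrews} is as follows. The group $G=1+\fg$ is a pattern subgroup of $UT_n(\F_{q^k})$, meaning that the algebra $\fg$ is spanned over $\F_{q^k}$ by some of the matrix units $e_{ij}$ with $i<j$. Writing $\bar i=n+1-i$, we are given an $\F_q$-linear anti-involution $\dagger$ of $\fg$ that carries $\F_{q^k}e_{ij}$ onto $\F_{q^k}e_{\bar j\bar i}$ whenever $e_{ij}\in\fg$. Finally,
\[
        \fh=\{x\in\fg \mid x_{ij}=0 \text{ for } j\leq n/2\}.
\]
This is an ideal, being the kernel of the homomorphism that extracts the upper left block of size $\lfloor n/2\rfloor$. The resulting groups $U$ include the unipotent orthogonal, symplectic and unitary groups.

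\begin{cor}[{\cite[Theorem 6.1 and Section 2.5]{Andrews}}]
In this setting, \eqref{defs} defines a supercharacter theory of $U$. It does not depend on $\theta$, on $f$, or on the choice of a subfield of $\F_{q^k}$ over which $\dagger$ is linear.
\end{cor}

\begin{proof}
Let $A=\fg\oplus\bigoplus_i\F_qe_{ii}$, and extend $\dagger$ linearly by $e_{ii}^\dagger=e_{\bar i\bar i}$. The hypothesis on $\dagger$ gives $(e_{ii}x)^\dagger=x^\dagger e_{\bar i\bar i}$ and $(xe_{ii})^\dagger=e_{\bar i\bar i}x^\dagger$ for $x\in\fg$, so the extension is an anti-involution. Let
\[
        d=\operatorname{diag}(0,\dots,0,\tfrac12,1,\dots,1),
\]
with $\lfloor n/2\rfloor$ zeroes and $\lfloor n/2\rfloor$ ones, the entry $\frac12$ being present only for odd $n$. Then $d+d^\dagger=1$. For $x\in\fg$, the matrices $dx$ and $xd$ lie in $\fg$ and have zero upper left block, so \eqref{weight} holds and Theorem~\ref{main} applies. Any two choices of subfield give the same theory as the prime field.
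\end{proof}

\subsection{Subgroups of arbitrary algebra groups}

Now let $\fg$ be any nilpotent algebra with an anti-involution, and form $A=\F_q\oplus\fg$ by adjoining an identity. Condition \eqref{weight} holds with $d=\frac12$ and $\fh=\fg$. Theorems~\ref{main} and~\ref{intersect} therefore yield the supercharacter theory of Andr\'e--Freitas--Neto.

\begin{cor}[\cite{AFN}]
The nonempty sets $U\cap(1+GxG)$ with $x\in\fg$, together with the functions $\sum_{\mu\in G\cdot\lambda}\theta\circ\mu\circ f$ with $\lambda\in\fu^*$, form a supercharacter theory of $U$.
\end{cor}

\section{Background}\label{background}

\subsection{Complex-valued functions on $U$}\label{fourier}

Let $\C^U$ be the space of functions $U\to\C$, with inner product $\langle\alpha,\beta\rangle=\frac{1}{|U|}\sum_{u}\alpha(u)\overline{\beta(u)}$. It carries the regular representation $\rho$, given by $(\rho(w)\alpha)(u)=\alpha(uw)$.

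\bigbreak

The map $\mu\mapsto\theta\circ\mu$ is a $G$-equivariant homomorphism from $\fu^*$ to the character group of $(\fu,+)$. It is injective because a nonzero functional is surjective, and hence it is bijective. Thus, for any bijection $b:U\to\fu$, the functions $\theta\circ\mu\circ b$ with $\mu\in\fu^*$ form an orthonormal basis of $\C^U$.

\subsection{Orbits on $\fu$}

The next argument appears, for $S=G$, in the proof of \cite[Theorem 6.10]{Andrews}.

\begin{lem}\label{sqrt}
Let $S$ be a subgroup of $G$, and let $x,y\in\fu$. If $y\in SxS^\dagger$, then $y\in S\cdot x$.
\end{lem}

\begin{proof}
Write $y=axb^\dagger$ with $a,b\in S$, and put $s=b^{-1}a$. Then $sx=b^{-1}\cdot y$ lies in $\fu$, so $sx=-(sx)^\dagger=xs^\dagger$. Hence $tx=xt^\dagger$ for every power $t$ of $s$. Since $s$ has odd order, one such power satisfies $t^2=s$. Then $sx=txt^\dagger$, and $y=(bt)\cdot x$.
\end{proof}

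\section{Supercharacter theories from the weighted Cayley map}\label{proof}

We keep the notation of Section~\ref{result}. Summing over $G$ instead of over an orbit, we can rewrite \eqref{defs} as
\begin{equation}\label{average}
        \chi_\lambda(w)=\frac{|H\cdot\lambda|}{|G|}\sum_{g\in G}\theta\big(\lambda(g\cdot f(w))\big).
\end{equation}

\begin{thm}\label{main}
Assume \eqref{weight}.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Each $\chi_\lambda$ is a character of $U$.
\item The pair $(\mathcal{K},\mathcal{X})$ is a supercharacter theory of $U$.
\item This pair does not depend on $\theta$ or $f$, and it is unchanged if scalars are restricted to a subfield of $\F_q$.
\end{enumerate}
\end{thm}

Part (b) is a formal consequence of (a), so we dispose of it first.

\begin{proof}[Proof of \emph{(b)}, assuming \emph{(a)}]
The sets $K_u$ partition $U$, and they are unions of conjugacy classes because $f(vuv^{-1})=v\cdot f(u)$ for $v\in U$. A function $\sum_\mu a_\mu\,\theta\circ\mu$ on $\fu$ is $G$-invariant exactly when the coefficients $a_\mu$ are constant on $G$-orbits. By Section~\ref{fourier}, $\mathcal{X}$ is therefore an orthogonal basis of the space of functions on $U$ that are constant on every $K_u$. This gives conditions (1) and (2) of Section~\ref{sct}. Since $K_1=\{1\}$, this space contains the regular character, so every irreducible character occurs in some member of $\mathcal{X}$. Orthogonal characters share no constituent, which gives (3).
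\end{proof}

For (a) and (c) we use the \emph{weighted Cayley map} $c:G\to\fg$, defined by
\[
        c(1+x)=(1+xd)^{-1}x.
\]
By \eqref{weight} we have $1+xd\in H$, so
\begin{equation}\label{coset}
        Hc(g)=H(g-1) \quad\text{for all } g\in G.
\end{equation}
For $x,z\in\fg$, the equation $(1+xd)z=x$ is equivalent to $z=x(1-dz)$. Hence $c$ is a bijection, with $c^{-1}(z)=1+z(1-dz)^{-1}$.

\begin{lem}\label{cayley}
We have $c(U)=\fu$, and for all $u,v\in U$,
\begin{enumerate}[label=\emph{(\alph*)}]
\item $c(uv^{-1})\in H\cdot(c(u)-c(v))$,
\item $c(vuv^{-1})\in H\cdot(v\cdot c(u))$, and
\item $f(u)\in G\cdot c(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u=1+x$ and $v=1+y$ be any elements of $G$. Since $d+d^\dagger=1$,
\begin{equation}\label{key}
        (1+xd)\big(c(u)+c(v)^\dagger\big)(1+yd)^\dagger
        = x(1+d^\dagger y^\dagger)+(1+xd)y^\dagger
        = uv^\dagger-1.
\end{equation}
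Taking $v=u$ shows that $c(u)\in\fu$ if and only if $u\in U$.

\bigbreak

Now let $u,v\in U$, so that $v^\dagger=v^{-1}$ and $c(v)^\dagger=-c(v)$. Combining \eqref{coset} with \eqref{key}, with the normality of $H$, and with \eqref{springer}, respectively, we get
\begin{align*}
        c(uv^{-1}) &\in H(uv^{-1}-1)\subseteq H(c(u)-c(v))H^\dagger,\\
        c(vuv^{-1}) &\in Hv(u-1)v^{-1}=Hvc(u)v^{-1},\\
        f(u) &\in G(u-1)=Gc(u).
\end{align*}
Lemma~\ref{sqrt} turns these three statements into (a), (b) and (c).
\end{proof}

For pattern groups, the next lemma is \cite[Lemma 6.6]{Andrews}.

\begin{lem}\label{factor}
The group $G$ factors as $HU$.
\end{lem}

\begin{proof}
Let $x\in\fg$. By \eqref{weight}, the element $z=xd^\dagger-dx^\dagger$ lies in $\fu$ and is congruent to $x$ modulo $\fh$. Then $u=c^{-1}(z)$ lies in $U$, and $u-1\in Hz$ is also congruent to $x$. Hence $(1+x)u^{-1}\in H$.
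\end{proof}

We can now exhibit a module with character $\chi_\lambda$, which proves Theorem~\ref{main}(a).

\begin{thm}\label{module}
For $\lambda\in\fu^*$, the space
\[
        V_\lambda=\operatorname{span}\{\theta\circ\mu\circ c \mid \mu\in H\cdot\lambda\}\subseteq\C^U
\]
is a submodule of the regular representation, and its character is $\chi_\lambda$.
\end{thm}

\begin{proof}
For $x\in\fu$, let
\[
        \sigma(x)=\sum_{\mu\in H\cdot\lambda}\theta(\mu(x))
        =\frac{|H\cdot\lambda|}{|H|}\sum_{h\in H}\theta(\lambda(h\cdot x)).
\]
This function is constant on $H$-orbits. The functions $\theta\circ\mu\circ c$ are orthonormal, so the orthogonal projection $P$ onto $V_\lambda$ is given by
\[
        (P\alpha)(u)=\frac{1}{|U|}\sum_{v\in U}\sigma\big(c(u)-c(v)\big)\alpha(v)
        =\frac{1}{|U|}\sum_{v\in U}\sigma\big(c(uv^{-1})\big)\alpha(v),
\]
where the second equality is Lemma~\ref{cayley}(a). Thus, for $w\in U$, both $\rho(w)P$ and $P\rho(w)$ have $(u,v)$ entry $\frac{1}{|U|}\sigma(c(uwv^{-1}))$. It follows that $V_\lambda$ is a submodule, and that its character at $w$ is
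\begin{align*}
        \operatorname{tr}(\rho(w)P)
        &=\frac{1}{|U|}\sum_{u\in U}\sigma\big(c(uwu^{-1})\big)\\
        &=\frac{|H\cdot\lambda|}{|H||U|}\sum_{h\in H}\sum_{u\in U}\theta\big(\lambda(hu\cdot c(w))\big)
        &&\text{by Lemma~\ref{cayley}(b)}\\
        &=\frac{|H\cdot\lambda|}{|G|}\sum_{g\in G}\theta\big(\lambda(g\cdot c(w))\big)
        &&\text{by Lemma~\ref{factor}}\\
        &=\chi_\lambda(w)
        &&\text{by Lemma~\ref{cayley}(c) and \eqref{average}.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\emph{(c)}]
By Lemma~\ref{cayley}(c), the members of $\mathcal{K}$ are the preimages under $c$ of the $G$-orbits on $\fu$. By the same lemma and \eqref{average}, the members of $\mathcal{X}$ are the functions
\[
        w\mapsto\frac{|H\cdot\psi|}{|G|}\sum_{g\in G}\psi(g\cdot c(w)),
\]
where $\psi$ runs over the linear characters of $(\fu,+)$. Neither description involves $\theta$, $f$ or the field of scalars.
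\end{proof}

This completes the proof of Theorem~\ref{main}. The leading coefficient of $f$ is also immaterial: multiplying $f$ by $t\in\F_q^\times$ fixes each $K_u$ and replaces $\chi_\lambda$ by $\chi_{t\lambda}$. We finish with the comparison of superclasses.

\begin{thm}\label{intersect}
For every $u\in U$, we have $K_u=U\cap(1+G(u-1)G)$.
\end{thm}

\begin{proof}
Let $v\in U$. By \eqref{springer}, $v-1\in G(u-1)G$ if and only if $f(v)\in Gf(u)G$. By Lemma~\ref{sqrt} with $S=G=G^\dagger$, this holds if and only if $f(v)\in G\cdot f(u)$.
\end{proof}

\begin{remark}
Andrews' proof shows along the way that $\chi_\lambda$ is induced from a linear character. We did not need this, but it is easily recovered. In the setting of Section~\ref{pattern} we have $\fh\fg\fh^\dagger=0$, because $x_{jr}=0$ for $x\in\fg$ when $j>n/2$ and $r<n/2+1$. Hence $h\cdot x-x$ is linear in $h-1\in\fh$, and $H\cdot\lambda=\lambda+W^\perp$, where $W$ is the $H$-stable subspace
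\[
        W=\{x\in\fu\mid\lambda(h\cdot x)=\lambda(x)\text{ for all }h\in H\}.
\]
By Lemma~\ref{cayley}(a), $c^{-1}(W)$ is a subgroup of $U$ on which $\theta\circ\lambda\circ c$ is a linear character. The function $\sigma$ equals $\frac{|U|}{|W|}\,\theta\circ\lambda$ on $W$ and vanishes elsewhere, so the first line of the trace computation is the formula for the induced character.
\end{remark}

\end{document}
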